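\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Et}{\overline{E_t}}
\newcommand{\sE}{\mathsf E}
\newcommand{\sN}{\mathsf N}
\newcommand{\sW}{\mathsf W}
\newcommand{\sS}{\mathsf S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\ores}{\operatorname{ores}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title[Differentially algebraic walks]{On the weights and starting points of differentially algebraic walks in the quarter plane}
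\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We list, by explicit conditions on the weights, all pairs made of a nonsingular weighted small step model and a starting point that admit a decoupling. Combined with known criteria, this says exactly when the generating series is algebraic or differentially algebraic in its space variables. For unweighted models it settles a question of Bernardi, Bousquet-M\'elou and Raschel. For weighted models it reveals sporadic examples with irrational weights.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A weighted model of walks with small steps is a family of real numbers $d_{i,j}\ge 0$ indexed by $(i,j)\in\{-1,0,1\}^2$. Its steps are the vectors of nonzero weight, and the weight of a walk is the product of the weights of its steps. Given a starting point $(a,b)$ in the first quadrant, one forms the series $Q(x,y,t)$ whose coefficient of $x^iy^jt^n$ is the total weight of the $n$-step walks from $(a,b)$ to $(i,j)$ that never leave the quadrant. A central problem of the subject is to decide whether $Q$ is algebraic, $D$-finite, $D$-algebraic (a solution of a polynomial differential equation), or none of these.

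For unweighted walks from the origin the answer is known. Of the $79$ models singled out in \cite{BMM}, $23$ have a finite group and a $D$-finite series. Among the other $56$, nine have a $D$-algebraic series \cite{BBMR} and $47$ do not \cite{DHRS18,DHRS20}. The nine are those that are \emph{decoupled}: on the kernel curve, $xy$ is the sum of a function of $x$ and a function of $y$.

Hardouin and Singer \cite{HS} proved that decoupling characterizes $D$-algebraicity for weighted models with infinite group. They reduced it to the question of whether two specific points of the kernel curve lie in the same orbit. They then gave an algorithm, based on N\'eron--Tate heights, that turns this question into equations on the weights, one step set at a time, and ran it on examples. Elvey Price \cite{EP} extended the criterion to every starting point, with $xy$ replaced by $x^{a+1}y^{b+1}$. The weights giving a finite group have since been completely described \cite{KY,EPHR,DR}. As far as we know, no such description was available for decoupling, even at the origin. For other starting points, Bernardi, Bousquet-M\'elou and Raschel \cite[Section~7]{BBMR} found decoupled unweighted cases with infinite group. They believed their list to be complete but left this unproved.

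In this paper we determine every decoupled pair of a nonsingular weighted model and a starting point, whether the group is finite or not. The answer, Theorem~\ref{thm:main}, is a list of eight items. For the origin it consists, up to reflection, of four families cut out by resultants and discriminants of quadratic polynomials (Corollary~\ref{cor:origin}). For unweighted models it settles the question of \cite{BBMR} (Corollary~\ref{cor:unweighted}). It also shows that a decoupled starting point lies on one of the lines $a=b$, $a=2b+1$, $b=2a+1$, with the two exceptions $(3,2)$ and $(2,3)$. For instance, the model with inventory
\[
xy+(1+\lambda)x+\lambda\frac xy+\frac1x+\frac1{xy},\qquad \lambda>0,\ \lambda\neq1,
\]
has an infinite group and is decoupled at the origin for all $\lambda$. It is decoupled at $(3,2)$ exactly when $\lambda=(5\pm\sqrt{21})/2$, and at $(3,3)$ exactly when $\lambda=2\pm\sqrt3$.

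The proof has two ingredients. The first describes all orbit relations between the base points of the pencil of kernel curves: the only ones are those visible on a graph with four vertices (Theorem~\ref{thm:orbits}). This removes the need for height computations. The second is an expansion of the orbit residues as $t\to0$, which bounds the starting point outside a few infinite families. No computer calculation is used.

Our conclusions on the nature of $Q$ hold in the variables $x$ and $y$. For walks from the origin they also hold in $t$, by \cite{Dre,DEPR}. We do not treat the variable $t$ for other starting points, nor decouplings that exist only for special numerical values of $t$.

Section~\ref{sec:kernel} introduces the curve, the group and the graph of a model. Section~\ref{sec:decoupling} recalls the role of decoupling and expresses it through orbit residues. Section~\ref{sec:orbits} determines the orbits of the base points. The classification is stated and proved in Section~\ref{sec:main}, and Section~\ref{sec:examples} draws its consequences. The local expansions that we need are gathered in Appendix~\ref{app}.

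\section{Kernel curve, group and graph of a model}\label{sec:kernel}

We write the starting point as $(p-1,q-1)$ with $p,q\ge1$. A step $(0,0)$ only changes $t$ by a homography, so we assume $d_{0,0}=0$. Except in Section~\ref{sec:singular}, the model is \emph{nonsingular}: its steps do not all lie in a closed half-plane bounded by a line through the origin. The inventory and the kernel are
\[
S(x,y)=\sum_{i,j} d_{i,j}x^iy^j,\qquad K(x,y)=xy\,(1-tS(x,y)),
\]
and, omitting $t$ from the notation,
\[
K(x,y)Q(x,y)=x^py^q+K(x,0)Q(x,0)+K(0,y)Q(0,y)-K(0,0)Q(0,0).
\]

\subsection{The curve}
Throughout, $t$ is an indeterminate, $s=1/t$, and $\Bbbk$ is an algebraic closure of $\C(t)$. The kernel curve $\Et$ is the closure of $\{S=s\}$ in $\PP^1\times\PP^1$, over $\Bbbk$. For a nonsingular model it is smooth of genus one (see \cite[Section~2]{EP}). Attach to the east, west, north and south sides of the square $[-1,1]^2$ the polynomials
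\begin{align*}
f_\sE(y)&=d_{1,1}y^2+d_{1,0}y+d_{1,-1},& f_\sW(y)&=d_{-1,1}y^2+d_{-1,0}y+d_{-1,-1},\\
f_\sN(x)&=d_{1,1}x^2+d_{0,1}x+d_{-1,1},& f_\sS(x)&=d_{1,-1}x^2+d_{0,-1}x+d_{-1,-1}.
\end{align*}
They are nonzero. We regard each as a binary quadratic form, with two roots in $\PP^1$. These roots give the points $\sE_\pm$, $\sW_\pm$, $\sN_\pm$, $\sS_\pm$ where $\Et$ meets the lines $x=\infty$, $x=0$, $y=\infty$, $y=0$ respectively. They are the eight \emph{base points}, counted with multiplicity.

\subsection{The group}
The group $G$ of the walk is generated by the involutions $\iota_1$, which fixes $x$, and $\iota_2$, which fixes $y$:
\begin{equation}\label{eq:inv}
y\,\iota_1(y)=f_\sS(x)/f_\sN(x),\qquad x\,\iota_2(x)=f_\sW(y)/f_\sE(y).
\end{equation}
The two points of $\sE$, and those of $\sW$, are exchanged by $\iota_1$. The two points of $\sN$, and those of $\sS$, are exchanged by $\iota_2$. Each side therefore lies in a single $G$-orbit.

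Call an orbit \emph{folded} if it contains a fixed point of $\iota_1$ or $\iota_2$. If we join each point $M$ to $\iota_1M$ and $\iota_2M$, an orbit that is not folded becomes an infinite path or an even cycle. It thus carries a sign function $\varepsilon$, unique up to sign, with $\varepsilon(\iota_1M)=\varepsilon(\iota_2M)=-\varepsilon(M)$.

\subsection{The graph}
\begin{defn}
The graph $\Gamma$ of a model has vertices $\sE,\sN,\sW,\sS$.
\begin{itemize}
\item Two adjacent sides are \emph{joined} if the weight of their common corner is zero. For example, $\sE$ and $\sN$ are joined if $d_{1,1}=0$.
\item Two opposite sides are \emph{joined} if their forms have a common root in $\PP^1$, that is, if their resultant is zero.
\item A side is \emph{marked} if its form has a double root in $\PP^1$, that is, if its discriminant is zero. It is \emph{tangent} if this double root lies in $\C^*$.
\end{itemize}
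We write $X\sim Y$ if $X$ and $Y$ are in the same connected component of $\Gamma$. A side is \emph{folded} if its component contains a marked side.
\end{defn}

On the curve these conditions have the following meaning. A side $X$ is marked if and only if $X_+=X_-$. Adjacent sides are joined if and only if they share a point. The sides $\sE,\sW$ (resp.\ $\sN,\sS$) are joined if and only if $\iota_2$ (resp.\ $\iota_1$) sends a point of one to a point of the other.

\begin{rmk}\label{rmk:nonreal}
If $f_\sE$ has nonreal roots, then $d_{1,1}d_{1,-1}\ne0$, and $\sE$ can be joined to $\sW$ only if $f_\sW$ is proportional to $f_\sE$. Hence $\sE$ is not folded and $\sE\not\sim\sN$.
\end{rmk}

We write $S\simeq S'$ if $S'(x,y)=cS(c'x,c''y)$ for some $c,c',c''>0$. Such a \emph{scaling} affects neither $\Gamma$, nor the order of $G$, nor decoupling. The \emph{mirror image} of a model is obtained by exchanging $x$ and $y$. It also exchanges $p$ and $q$.

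\section{Decoupling pairs and orbit residues}\label{sec:decoupling}

\subsection{Decoupling pairs}
\begin{defn}[\cite{BBMR}]
A function $h\in\Bbbk(\Et)$ is \emph{decoupled} if $h=f(x)+g(y)$ on $\Et$ for some $f\in\Bbbk(x)$ and $g\in\Bbbk(y)$.
\end{defn}

For $h=x^py^q$, averaging over Galois conjugates shows that $f$ and $g$ may be taken with coefficients in $\C(t)$. The interest of this notion comes from the next theorem. It is the one-quadrant case of the results of \cite[Section~8]{EP}; for $p=q=1$ its last assertion is due to \cite{HS}.

\begin{thm}[\cite{EP}]\label{thm:EP}
Consider a nonsingular weighted model and a starting point $(p-1,q-1)$. With respect to either of the variables $x$ and $y$:
\begin{enumerate}
\item $Q$ is $D$-finite if and only if $G$ is finite;
\item $Q$ is algebraic if and only if $G$ is finite and $\sum_{g\in G}\operatorname{sign}(g)\,g(x^py^q)=0$;
\item if $G$ is infinite, $Q$ is $D$-algebraic if and only if $x^py^q$ is decoupled.
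\end{enumerate}
\end{thm}

\subsection{Orbit residues}
The derivation $\partial$ given by $\partial x=xyS_y$ and $\partial y=-xyS_x$ is dual to a regular differential on $\Et$. It has no zero and no pole, and both $\iota_1$ and $\iota_2$ change its sign. At each point $M$ let $z$ be the formal local parameter with $\partial z=1$, and let $h_{M,j}$ be the coefficient of $z^{-j}$ in the expansion of $h$ at $M$. For an orbit $O$ and $j\ge1$ put
\[
\ores_{O,j}(h)=\begin{cases}
\sum_{M\in O}h_{M,j}&\text{if $j$ is odd},\\
\sum_{M\in O}\varepsilon(M)h_{M,j}&\text{if $j$ is even and $O$ is not folded},\\
0&\text{if $j$ is even and $O$ is folded}.
\end{cases}
\]
The following is a form of the orbit residue criterion of \cite{DHRS18,HS}. We include a proof, since it must cover finite groups.

\begin{prop}\label{prop:ores}
A function $h$ is decoupled if and only if all its orbit residues vanish.
\end{prop}

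\begin{proof}
A function $f$ of $x$ satisfies $f_{\iota_1M,j}=(-1)^jf_{M,j}$, so its orbit residues vanish. The same holds for functions of $y$.

Conversely, suppose that all orbit residues of $h$ vanish. If $\iota_1M\ne M$, there is a function of $x$ with any prescribed polar part at $M$ and with no pole outside $\{M,\iota_1M\}$. If $\iota_1M=M$, the same is true for any even polar part. Analogous statements hold for $y$ and $\iota_2$. By subtracting such functions we move all the poles in an orbit to one point $M$, which we take to be a fixed point if the orbit is folded. The orbit residues have not changed. So the polar part at $M$ is zero, or is even when the orbit is folded, and in the latter case it can be removed. What remains has no pole and is constant.
\end{proof}

The residue theorem gives $\sum_Mh_{M,1}=0$. We shall often use the following consequence.
\begin{equation}\label{eq:auto}
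\parbox{0.84\textwidth}{If all the poles of $h$ lie in one orbit, the orbit residue of order $1$ vanishes. If this orbit is folded, only the odd orders $j\ge3$ need to be checked.}
\end{equation}

\begin{rmk}\label{rmk:orbitsum}
When $G$ is finite, the polar coefficients of $\sum_g\operatorname{sign}(g)g(h)$ are the orbit residues of $h$, up to nonzero factors. This sum is anti-invariant under $\iota_1$, so it is zero if it has no pole. Hence it vanishes if and only if $h$ is decoupled, as in \cite{BBMR,EP}.
\end{rmk}

\section{The orbits of the base points}\label{sec:orbits}

\begin{thm}\label{thm:orbits}
Two sides $X,Y$ lie in the same $G$-orbit if and only if $X\sim Y$. The orbit of a side $X$ is folded if and only if $X$ is folded.
\end{thm}

The ``if'' parts were observed in Section~\ref{sec:kernel}. For the converse we use, as in \cite{Dui,HS}, the elliptic surface attached to the pencil of kernel curves. We work with its $(-2)$-classes rather than with heights, a point of view familiar from \cite{Sak}.

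\subsection{The relations between base points}
Let $\Sigma$ be the blowup of $\PP^1\times\PP^1$ at the eight base points. It is a rational elliptic surface with generic fiber $\Et$ \cite[Section~3.3]{Dui}. The group $\Pic(\Sigma)$ has a basis made of the classes $H_1,H_2$ of the curves $x=\mathrm{const}$, $y=\mathrm{const}$, and of the total transforms $\cE_{X,\pm}$ of the eight exceptional curves. We label the latter so that $\cE_{X,\pm}$ restricts to the point $X_\pm$ on $\Et$. The class of a fiber is $\mathcal F=2H_1+2H_2-\sum\cE_{X,\pm}$.

Let $V$ be the kernel of the restriction $\Pic(\Sigma)\to\Pic(\Et)$. It is generated by the irreducible components of the fibers. Such a component has class $\mathcal F$ or is a \emph{root}, that is, a class $\alpha$ with $\alpha\cdot\mathcal F=0$ and $\alpha^2=-2$; see \cite[Chapters~5 and~6]{SS}. The lattice $\mathcal F^\perp/\Z\mathcal F$ is of type $E_8$. With distinct indices $i,j,k,l$ running over the eight exceptional classes, its $240$ roots are
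\begin{equation}\label{eq:roots}
\cE_i-\cE_j,\quad \pm(H_1-H_2),\quad \pm(H_a-\cE_i-\cE_j),\quad H_1+H_2-\cE_i-\cE_j-\cE_k-\cE_l .
\end{equation}

Let $\Z^5$ have basis $u,e_\sE,e_\sN,e_\sW,e_\sS$. Define $\psi:\Pic(\Sigma)\to\Z^5$ by $\psi(H_1)=2u$, $\psi(H_2)=0$ and
\[
\psi(\cE_{X,\pm})=u\pm e_X\quad(X=\sE,\sW),\qquad \psi(\cE_{X,\pm})=\pm e_X\quad(X=\sN,\sS),
\]
and put $T=\psi(V)$. The kernel of $\psi$ on $\mathcal F^\perp$ is generated by the classes $H_1-\cE_{X,+}-\cE_{X,-}$ for $X=\sE,\sW$ and $H_2-\cE_{X,+}-\cE_{X,-}$ for $X=\sN,\sS$. These lie in $V$. So a class $\alpha\in\mathcal F^\perp$ lies in $V$ if and only if $\psi(\alpha)\in T$.

\begin{lem}\label{lem:gens}
The group $T$ is generated by those of its elements that have one of the following forms:
\begin{itemize}
\item[(I)] $\pm2e_X$;
\item[(II)] $\pm u\pm e_X\pm e_Y$ with $X,Y$ adjacent, or $\pm2u\pm e_X\pm e_Y$ with $X,Y$ opposite;
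\item[(III)] $\pm e_\sE\pm e_\sN\pm e_\sW\pm e_\sS$.
\end{itemize}
Moreover, $2e_X\in T$ if and only if $X$ is marked, and $T$ contains an element of type {\rm(II)} involving $X,Y$ if and only if $X$ and $Y$ are joined.
\end{lem}

\begin{proof}
We have $\psi(\mathcal F)=0$. The image of a root in \eqref{eq:roots} is of type (I), (II) or (III), or is one of $0$, $\pm2u$, $\pm e_\sE\pm e_\sW$, $\pm e_\sN\pm e_\sS$. The relation $2u\in T$ would make $y$ a homographic function of $x$ on $\Et$. The relation $\pm e_\sE\pm e_\sW\in T$ would make a pole of $x$ equal to a zero of $x$, and similarly for $\sN,\sS$ and $y$. So none of these nonzero vectors lies in $T$.

For the last assertion, let $\epsilon,\epsilon'$ be signs. Linearly equivalent points of $\Et$ are equal, and $M+\iota_aM$ is linearly equivalent to $H_a$. Therefore $2e_X\in T$ means $X_+=X_-$. Likewise $u+\epsilon e_\sE-\epsilon'e_\sN\in T$ means $\sE_\epsilon=\sN_{\epsilon'}$, and $2u+\epsilon e_\sE+\epsilon'e_\sW\in T$ means $\iota_2\sE_\epsilon=\sW_{\epsilon'}$. The other pairs of sides are similar.
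\end{proof}

\subsection{Proof of Theorem~\ref{thm:orbits}}
Let $\overline T\subset\Z^4$ be the image of $T$ when the coordinate $u$ is forgotten. Since $\iota_aM$ is linearly equivalent to $H_a-M$, if $X$ and $Y$ lie in the same orbit then $\overline T$ contains $e_X+e_Y$ or $e_X-e_Y$. For the same reason, if the orbit of $X$ is folded then $2e_X\in\overline T$. It is thus enough to prove:
\begin{itemize}
\item[(i)] if $X\not\sim Y$, then $e_X\pm e_Y\notin\overline T$;
\item[(ii)] if $X$ is not folded, then $2e_X\notin\overline T$.
\end{itemize}
Below, ``generator'' means an element of $T$ of type (I), (II) or (III). We make two observations.

(A) Let $C$ be a component of $\Gamma$ without marked side. Join two distinct points of the sides in $C$ when $\iota_1$ or $\iota_2$ exchanges them. A cycle in this graph alternates between $\iota_1$ and $\iota_2$, so the graph is bipartite. Rename the points so that all the $X_+$, $X\in C$, have the same color. By the proof of Lemma~\ref{lem:gens}, every generator of type (II) supported on $C$ then projects to a vector $e_X-e_Y$. We always use this labeling.

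(B) Suppose that two terms of a generator of type (III) form the projection of a generator of type (II). Their difference is then a generator of type (II) supported on the other two sides. Also, changing the sign of $e_X$ in a generator of type (III) gives an element of $T$ if and only if $X$ is marked.

\smallskip\noindent\emph{Case 1: $\Gamma$ is connected.} Only (ii) needs proof, so assume that no side is marked. Suppose that a generator of type (III) has three equal signs, the exception being at $X$. Choose $Y$ joined to $X$. By (A) and (B), some generator of type (II) projects to $\pm(e_Z+e_{Z'})$, where $Z,Z'$ are the other two sides. This contradicts (A). So the sum of the coordinates is divisible by $4$ on all of $\overline T$, and (ii) follows.

\smallskip\noindent\emph{Case 2: the components are a set $C$ of three sides and a single side $Z$.} Suppose first that there is no generator of type (III). Then the coordinate of $e_Z$ is even on $\overline T$, which gives (i). It vanishes on $\overline T$ if $Z$ is not marked, and the sum of the other three coordinates vanishes on $\overline T$ if $C$ has no marked side. This gives (ii).

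Suppose now that there is a generator of type (III). Since $Z$ is isolated, (B) shows that no such generator contains the projection of a generator of type (II). By (B) again, $C$ has no marked side. Hence every generator of type (III) has the form $\pm(\sum_{X\in C}e_X\pm e_Z)$. The homomorphism to $\Z/6\Z$ with $e_X\mapsto1$ for $X\in C$ and $e_Z\mapsto3$ kills $\overline T$, but kills neither $e_X\pm e_Z$ nor $2e_X$. If $Z$ is not marked, only one inner sign occurs. A homomorphism to $\Z$ with $e_X\mapsto1$ and $e_Z\mapsto\mp3$ then kills $\overline T$ but not $2e_Z$.

\smallskip\noindent\emph{Case 3: every component has at most two sides.} Split the sides into pairs $\{X,Y\}$ and $\{Z,Z'\}$ so that each edge joins a pair. Put
\[
g_1=e_X+e_Y,\quad g_2=e_X-e_Y,\quad g_3=e_Z+e_{Z'},\quad g_4=e_Z-e_{Z'}.
\]
Generators of type (II) project to vectors $\pm g_i$, and the other generators have the form $\pm g_i\pm g_j$ with $i\ne j$. The vectors $e_X\pm e_Z$ are not in $\bigoplus\Z g_i$. This proves (i) for sides in different pairs.

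Partition $\{1,2,3,4\}$ by the equivalence relation generated by the conditions $g_i\pm g_j\in T$. Then $\overline T$ is the direct sum of subgroups $\overline T_I\subset\bigoplus_{i\in I}\Z g_i$, one for each class $I$. If some $g_i$ with $i\in I$ is the projection of a generator of type (II), then so are all the $g_j$ with $j\in I$; call such a class \emph{short}. If $I$ is not short, then $\overline T_I\subset T$, and its elements have even coordinate sum in the basis $(g_i)$. So $g_1\in\overline T$ or $g_2\in\overline T$ forces $X$ and $Y$ to be joined, which completes (i).

Finally let $2e_X=g_1+g_2\in\overline T$. If the classes of $1$ and $2$ are both short, then $X$ is folded, by (A). Otherwise, by parity, $1$ and $2$ lie in one class that is not short. Then $2e_X\in T$ and $X$ is marked. This proves (ii). \qed

\section{Determining the decoupled weights and starting points}\label{sec:main}

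\subsection{The classification}
For $\alpha,\alpha',\lambda>0$ define the inventories
\begin{align*}
\cL_{\alpha,\alpha'}&=xy+(1+\alpha')x+(1+\alpha)y+\alpha'\frac{x+1}y+\alpha\frac{y+1}x,\\
\cM_\lambda&=x(y+1)+\frac{(y+1)^2}{xy}+\Big(\lambda+\frac1\lambda\Big)y+\frac\lambda y,\\
\cN_\lambda&=\frac{y+1}y\Big(x(y+\lambda)+\frac1x\Big).
\end{align*}
Taking the mirror image if necessary, we may assume $p\ge q$.

\begin{thm}\label{thm:main}
Consider a nonsingular weighted model and integers $p\ge q\ge1$. Then $x^py^q$ is decoupled if and only if one of the following holds.
\begin{enumerate}
\item $(p,q)=(1,1)$, and
\begin{enumerate}
\item $d_{1,1}=0$, $d_{1,0}d_{0,1}\ne0$ and $\sE$ is folded; or
\item $d_{1,1}\ne0$ and $\sE\sim\sN$.
\end{enumerate}
\item $(p,q)=(2,1)$, $d_{1,1}\ne0$, the side $\sE$ is folded but not marked, and either $d_{0,1}=0$ or $\sE\sim\sN$.
\item $(p,q)=(2,2)$, and
\begin{enumerate}
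\item $d_{1,1}=0$, $d_{1,0}d_{0,1}\ne0$, $\sE$ is folded and $d_{1,-1}d_{0,1}^2=d_{-1,1}d_{1,0}^2$; or
\item $d_{1,1}\neq0$, $\sE\sim\sN$, $\sE$ is folded and neither $\sE$ nor $\sN$ is tangent; or
\item $S\simeq\cL_{\lambda,1/\lambda}$ for some $\lambda>0$.
\end{enumerate}
\item $p=q$, and
\begin{enumerate}
\item $d_{1,-1}=d_{-1,1}=0$ and $d_{1,1}d_{-1,-1}\in\{d_{1,0}d_{-1,0},\ d_{0,1}d_{0,-1}\}$; or
\item $S\simeq\cL_{1,1}$ or $S\simeq x+y+\frac xy+\frac yx+\frac2x+\frac2y+\frac1{xy}$.
\end{enumerate}
\item $p=2q$ and the steps are $\pm(1,0)$ and $\pm(1,1)$.
\item $(p,q)=(4,2)$ and $S\simeq xy+x+y+\frac1y+\frac1{xy}$.
\item $(p,q)=(4,3)$ and $S\simeq\cN_\lambda$ with $\lambda+1/\lambda=5$.
\item $(p,q)=(4,4)$, and $S$ or its mirror image is $\simeq\cN_\lambda$ with $\lambda+1/\lambda=4$.
\end{enumerate}
\end{thm}

We first check that (4) and (5) are sufficient. In (4a), up to mirror image, \eqref{eq:inv} gives $xy=c/\iota_1(y)$ for a constant $c$. In (5) it gives $x^2y=c/\iota_1(y)$. Every power of $\iota_1(y)$ is decoupled, because $y^n+\iota_1(y)^n$ is a function of $x$ for all $n\in\Z$. In (4b), $\sE\sim\sN$ and $\sE$ is folded. The symmetry $(x,y)\mapsto(y,x)$ preserves $\Et$ and $x^py^p$, and it changes the sign of $\partial$. The orbit residues of odd order therefore vanish.

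The rest of the proof occupies Sections~\ref{sec:zero} to~\ref{sec:equal}. We use Proposition~\ref{prop:ores} and Theorem~\ref{thm:orbits} without further mention. We also use the \emph{level} and the \emph{leading term} of $x^py^q$ at a base point, which are defined in Appendix~\ref{app}. The order of the pole equals the level, except at a tangent side, where it is twice the level.

\subsection{The case $d_{1,1}=0$}\label{sec:zero}
The point $M=(\infty,\infty)$ belongs to both $\sE$ and $\sN$, so all poles lie in one orbit. If $d_{1,0}d_{0,1}\neq0$, then $M$ corresponds to the edge $[(1,0),(0,1)]$ of the Newton polygon and has level $p+q$. If $d_{1,0}=0$, it corresponds to the edge $[(1,-1),(0,1)]$ and has level $2p+q$. The case $d_{0,1}=0$ is the mirror image. Any other pole has level at most $\max(p,q)$. By Lemma~\ref{lem:short}, decoupling forces
\[
d_{1,0}d_{0,1}\ne0,\qquad p=q,\qquad \sE\text{ folded}.
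\]
Assume these conditions. For $p=1$ they are sufficient by \eqref{eq:auto}, which gives (1a).

Let $p\ge2$. Scale so that $d_{1,0}=d_{0,1}=1$, and put $\delta=d_{1,-1}$ and $\delta'=d_{-1,1}$. At $M$ write $xy=cz^{-2}(1+c_1z+c_2z^2+c_3z^3+\cdots)$. The other poles of $xy$ are $(\infty,-\delta)$ if $\delta\ne0$, and $(-\delta',\infty)$ if $\delta'\ne0$. By \eqref{eq:first}, its expansions there are
\[
\frac\delta z\Big(1-\big(\tfrac32s+2\delta+\tfrac{d_{0,-1}}\delta\big)z+\cdots\Big),\qquad
-\frac{\delta'}z\Big(1+\big(\tfrac32s+2\delta'+\tfrac{d_{-1,0}}{\delta'}\big)z+\cdots\Big).
\]
The residue theorem for $xy$ gives $cc_1=\delta'-\delta$. The orbit residue of $x^py^p$ of order $2p-1$ is $pc^pc_1$, so we need $\delta=\delta'$. For $p=2$ this is enough by \eqref{eq:auto}, and we obtain (3a).

Let $p\ge3$ and $\delta=\delta'$. The residue theorem for $(xy)^2$ gives $c^2c_3=\delta(d_{0,-1}-d_{-1,0})$. The orbit residue of order $2p-3$ is $pc^pc_3$, because for $p=3$ the other two poles contribute $\delta^3-\delta^3$. So $\delta=0$ or $d_{0,-1}=d_{-1,0}$. Note that $\sE$ and $\sN$ are not marked, so $\sW$ or $\sS$ is.

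If $\delta=0$, this means $d_{-1,0}d_{0,-1}=0$, which is (4a). Otherwise scale so that $\delta=1$. Then $f_\sE(y)=f_\sN(y)=y+1$ and $f_\sW(y)=f_\sS(y)=(y+\kappa)^2$ for some $\kappa\ge0$. The side $\sE$ is folded only if $\kappa=1$, which is the second model in (4b).

\subsection{Two lemmas for the case $d_{1,1}\neq0$}
From now on $d_{1,1}\ne0$. The side $\sE$ is of one of three types.
\begin{itemize}
\item \emph{Type 2:} $d_{1,-1}\ne0$. The points of $\sE$ have level $p$.
\item \emph{Type 1:} $d_{1,-1}=0\ne d_{1,0}$. One point corresponds to the edge $[(1,0),(1,1)]$ and has level $p$. The other is $(\infty,0)$. It has level $p-q$ if $d_{0,-1}\ne0$, and $p-2q$ otherwise.
\item \emph{Type 0:} $d_{1,-1}=d_{1,0}=0$. The only point is $(\infty,0)$. It corresponds to the edge $[(0,-1),(1,1)]$ and has level $2p-q$.
\end{itemize}
The types of $\sN$ are defined by mirror image. Let $m_\sE$ and $m_\sN$ be the largest levels on $\sE$ and on $\sN$. The next lemma does not assume $p\ge q$, so that its mirror image applies to $\sN$.

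\begin{lem}\label{lem:alone}
Suppose that $x^py^q$ is decoupled, and that $\sE\not\sim\sN$ or $m_\sE>m_\sN$. Then one of the following holds:
\begin{itemize}
\item[(a)] $p=1$ and the roots $b_\pm$ of $f_\sE$ are nonreal, with $b_+^q=b_-^q$;
\item[(b)] $\sE$ has type $0$ and $q\ge2p$;
\item[(c)] $\sE$ is folded but not marked. Moreover, either $\sE$ has type $1$ and $p=2q$, or $\sE$ has type $2$ and $(p,q)=(2,1)$, or $\sE$ has type $2$, $(p,q)=(4,3)$ and $d_{1,0}^2=7d_{1,1}d_{1,-1}$.
\end{itemize}
\end{lem}

\begin{proof}
For types $0$ and $1$ this follows from Lemma~\ref{lem:short}. For type $2$, scale so that $d_{1,1}=d_{1,-1}=1$, and write $b_\pm=-e^{\pm\beta}$ with $\beta\ge0$ or $\beta\in i(0,\pi/2]$. The leading terms at $\sE_\pm$ are the functions $\varphi_\pm(w)$ obtained by putting $y=b_\pm e^{-w}$ in $y^q(y+d_{1,0}+1/y)^{-p}$. Up to a nonzero constant, $\varphi_+(-w)-\varphi_-(w)$ equals
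\[
\Phi(w)=\frac{\sinh q(\beta+w)}{\sinh^p(w/2)\,\sinh^p(\beta+w/2)} .
\]
By Lemma~\ref{lem:leading}, the polar part of $\Phi$ at $0$ is even, and it is zero if $\sE$ is not folded.

If $\beta=0$, then $\Phi$ has a pole of odd order $2p-1$, which is impossible. If $\beta$ is imaginary, then $\sE$ is not folded by Remark~\ref{rmk:nonreal}. The numerator has at most a simple zero at $0$, so $p=1$ and $\sinh q\beta=0$. This is (a).

Let $\beta>0$. Then $\Phi$ has a pole of order $p$, so $\sE$ is folded and $p$ is even. Moreover, the derivatives at $0$ of $\log\sinh q(\beta+w)-p\log\sinh(\beta+w/2)$ vanish in all odd orders less than $p$. Put $A=q\coth q\beta$ and $B=\frac12\coth\beta>\frac12$. For the orders $1$, $3$ and $5$, these conditions successively give
\[
A=pB,\qquad A^2-q^2=B^2-\tfrac14,\qquad 3A^2-2q^2=3B^2-\tfrac12 .
\]
The last two force $A=B$, which contradicts the first. So $p\le4$.

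If $p=2$, then $q\coth q\beta=\coth\beta$. This forces $q=1$, because $\xi\coth\xi$ is increasing for $\xi>0$.

If $p=4$, then $15B^2=q^2-\frac14$, so $q\ge3$. Since $\Phi$ has no residue, the residues of $y^q(y+d_{1,0}+1/y)^{-4}\,dy/y$ at $b_+$ and $b_-$ add up to zero. This form is regular at $0$, so it has no residue at $\infty$. Thus the expansion of $y^{q-4}(1-b_+/y)^{-4}(1-b_-/y)^{-4}$ in $1/y$ has no constant term. As $b_+$ and $b_-$ are both negative, this forces $q<4$. Hence $q=3$, $\coth^2\beta=7/3$ and $d_{1,0}^2=4\cosh^2\beta=7$.
\end{proof}

\begin{lem}\label{lem:west}
Suppose that $d_{1,-1}=0$, that $\sW$ is marked and that $\sE\sim\sN\sim\sW$. Then $\sN$ is joined to $\sS$. Moreover, either $d_{-1,1}=d_{-1,0}=0$, or $S\simeq\cM_\lambda$ for some $\lambda$.
\end{lem}

\begin{proof}
If the double root of $f_\sW$ is $0$, then $d_{-1,1}\ne0$ and $f_\sS=d_{0,-1}x$. So $\sN$ is isolated, a contradiction. If the double root is $\infty$, then $d_{-1,1}=d_{-1,0}=0$ and $\sW$ is joined only to $\sN$. So $\sN$ is joined to $\sS$.

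Otherwise $d_{-1,1}d_{-1,-1}\ne0$, so $\sW$ must be joined to $\sE$ and $\sN$ to $\sS$. Scale so that $f_\sE=y(y+1)$ and $f_\sW=(y+1)^2$. Then $f_\sN=x^2+d_{0,1}x+1$ and $f_\sS=d_{0,-1}x+1$. These have a common root exactly when $d_{0,-1}=\lambda>0$ and $d_{0,1}=\lambda+1/\lambda$.
\end{proof}

\subsection{The case $d_{1,1}\ne0$ and $p>q$}\label{sec:unequal}
Suppose that $x^py^q$ is decoupled. We have $m_\sE\ge p>q\ge m_\sN$, so alternative (c) of Lemma~\ref{lem:alone} holds. Let $a_\pm$ be the roots of $f_\sN$. The mirror image of that lemma gives:
\begin{equation}\label{eq:north}
\parbox{0.84\textwidth}{If $\sE\not\sim\sN$, then either $q=1$ and $a_\pm$ are nonreal with $a_+^p=a_-^p$, or $\sN$ has type $0$ and $p\ge2q$.}
\end{equation}

\smallskip\noindent\emph{Case a: $(p,q)=(2,1)$.} Both alternatives in \eqref{eq:north} imply $d_{0,1}=0$, so (2) is necessary. Conversely, assume (2). The poles of $x^2y$ have order at most $2$, and we conclude by \eqref{eq:auto} if $\sE\sim\sN$. If $d_{0,1}=0$, then either there is no pole on $\sN$, or there are two simple poles, whose residues $a_\pm/(2d_{1,1})$ are opposite. In both cases all orbit residues vanish.

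\smallskip\noindent\emph{Case b: $p=2q$ with $q\ge2$.} Here $\sE$ has type $1$. Put $b=-d_{1,0}/d_{1,1}$. By \eqref{eq:first}, at $M=(\infty,b)$ we have
\[
x^2y=cz^{-2}(1+c_1z+c_2z^2+c_3z^3+\cdots),\qquad c_1=d_{0,1}b-d_{0,-1}/b,
\]
where $c$ and $c_1$ do not depend on $s$. So $M$ contributes the constant $qc^qc_1$ to the orbit residue of order $2q-1$. If $\sN$ were tangent, it would contribute a nonzero term that is $O(s^{1-q})$, by \eqref{eq:top}. Such a term cannot be cancelled. Hence $\sN$ is not tangent, the other poles of $x^2y$ are simple, and $c_1=0$.

If $d_{0,1}=0$, then $d_{0,-1}=0$. By \eqref{eq:north} and Remark~\ref{rmk:nonreal}, $f_\sN$ cannot have nonreal roots. So $d_{-1,1}=0$, and we are in (5).

Otherwise $d_{0,1}d_{0,-1}\neq0$, and $\sE\sim\sN$ by \eqref{eq:north}. None of $\sE,\sN,\sS$ is marked, so Lemma~\ref{lem:west} applies. For $\cM_\lambda$ we have $c_1=-1/\lambda\ne0$. Hence $d_{-1,1}=d_{-1,0}=0$, and $d_{1,1}d_{-1,-1}=d_{0,1}d_{0,-1}$ because $\sN$ is joined to $\sS$. Scale so that $d_{1,1}=d_{1,0}=d_{0,1}=1$. Then $c_1=0$ gives $d_{0,-1}=d_{-1,-1}=1$, which is the model in (6). For $q=2$ it is decoupled, by \eqref{eq:auto}.

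In this model the other poles of $x^2y$ are $(\infty,0)$ and $(-1,\infty)$. By \eqref{eq:first}, the expansions there are
\[
z^{-1}\big(1-(\tfrac32s+3)z+\cdots\big),\qquad -z^{-1}\big(1+(\tfrac32s+2)z+\cdots\big).
\]
The residue theorem for $(x^2y)^2$ gives $c^2c_3=1$. For $q\ge3$ the orbit residue of order $2q-3$ is $qc^qc_3\neq0$, since for $q=3$ these two poles contribute $1-1$. So $q=2$.

\smallskip\noindent\emph{Case c: $(p,q)=(4,3)$.} Scale so that $d_{1,1}=d_{1,-1}=1$ and $d_{1,0}=\sqrt7$. By \eqref{eq:north}, $\sE\sim\sN$. So $\sE$ is joined to $\sW$, and $f_\sW$ has a root in $\C^*$. The side $\sN$ is not tangent, since by \eqref{eq:top} it would give a nonzero orbit residue of order $5$.

Suppose that $d_{-1,1}\ne0$. Then $\sN$ is joined to $\sS$ and $d_{-1,-1}=0$. Each of $f_\sW$ and $f_\sS$ then has the root $0$ and a root in $\C^*$. So no side is marked, a contradiction. Hence $d_{-1,1}=0$, the side $\sW$ is not marked, and $\sN$ or $\sS$ is a marked side connected to $\sE$.

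We compute the contribution of $\sE$ to the orbit residue of order $3$ from \eqref{eq:first}. Here $\beta_1^2=3$ and $\beta_2/\beta_1=(b_\pm+b_\mp)/(b_\pm-b_\mp)$. For $n=2,3,4$, the sum $\sum b_\pm^n$ equals $5,\,-4\sqrt7,\,23$, and the sum $\sum b_\pm^n\beta_2/\beta_1$ equals $7,\,-6\sqrt7,\,35$. The contribution is therefore
\[
\frac19\sum_{b=b_\pm}b^3\Big[\Big(s-d_{0,1}b-\frac{d_{0,-1}}b\Big)\Big(\frac{2\beta_2}{\beta_1}-3\Big)+2\Big(d_{0,1}b-\frac{d_{0,-1}}b\Big)\Big]=5d_{0,1}-d_{0,-1}.
\]

If $\sN$ is not marked, the mirror image of Lemma~\ref{lem:west} shows that the model is the mirror image of some $\cM_\lambda$. Then $d_{0,1}=1$ and $d_{0,-1}=2$, and the pole $(-1,\infty)$ contributes $-1$. The total is $2\ne0$.

So $\sN$ is marked. Then $d_{0,1}=0$ and the pole on $\sN$ has order $2$. By \eqref{eq:auto}, $x^4y^3$ is decoupled if and only if $d_{0,-1}=0$. As $f_\sW$ has degree one and divides $f_\sE$, this means $S\simeq\cN_\lambda$ with $(1+\lambda)^2=7\lambda$. This is (7).

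\subsection{The case $d_{1,1}\ne0$ and $p=q$}\label{sec:equal}
No alternative of Lemma~\ref{lem:alone} can hold when $p=q$, so decoupling forces $\sE\sim\sN$. For $p=1$ this is sufficient by \eqref{eq:auto}, because a double pole only occurs at a marked side. This gives (1b). In the same way, (3b) is sufficient.

Consider the four possible paths from $\sE$ to $\sN$. If $d_{-1,1}=d_{-1,-1}=0$, then $\sN$ and $\sS$ are joined, since both forms vanish at $0$. It follows that, up to mirror image, $\sE\sim\sN$ holds exactly in the following two cases:
\begin{equation}\label{eq:paths}
\parbox{0.84\textwidth}{(A) $d_{1,-1}=0$, and $\sN$ is joined to $\sS$;\\
(B) $d_{1,-1}d_{-1,1}\ne0$, $d_{-1,-1}=0$, and both pairs of opposite sides are joined.}
\end{equation}
Let $p\ge2$, suppose that $x^py^p$ is decoupled, and scale so that $d_{1,1}=1$. By \eqref{eq:top}, a tangent side gives a nonzero coefficient of order $2p-1>p$. So either both of $\sE$ and $\sN$ are tangent, or neither is.

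\smallskip\noindent\emph{Case A.} Here neither side is tangent, $d_{0,-1}\ne0$, and $f_\sN=(\nu x+\mu)f_\sS$ with $\nu>0$ and $\mu\ge0$. If $\mu=0$ we are in (4a), so let $\mu>0$. The function $xy$ has exactly one pole $M$ on $\sE$, and it is simple.

\smallskip\emph{Case A.1: $d_{-1,-1}=0$.} Then $d_{-1,1}=0$ and $d_{0,1}d_{-1,0}\ne0$. If $d_{1,0}=0$ we are in (4a). Otherwise no side is marked. The function $xy$ has one more pole $M'$, and the path
\[
M,\ (\infty,0),\ (0,0),\ (0,\infty),\ M'
\]
shows that $\varepsilon(M)=\varepsilon(M')$. By the residue theorem for $xy$ and $(xy)^2$, the expansions of $xy$ at $M$ and $M'$ are $\pm rz^{-1}(1\pm\gamma z+\cdots)$. By \eqref{eq:first}, $\gamma+s/2$ is constant, so $\gamma\ne0$. For $p$ even the orbit residue of order $p$ is $\pm2r^p$. For $p$ odd the one of order $p-1$ is $\pm2pr^p\gamma$. Both are nonzero, a contradiction.

\smallskip\emph{Case A.2: $d_{-1,-1}\ne0$.} The roots $a_\pm$ of $f_\sN$ are negative and distinct. We use the notation of Lemma~\ref{lem:xy}, with $r_+=1+k$ and $r_-=-k$ for some $k>0$. At $M$ we have $xy=-z^{-1}(1+\gamma z+\cdots)$ for some $\gamma$. Since $(1+k)^p>k^p+1$, no signed sum of the three coefficients of order $p$ vanishes. So $p$ is even and $\sE$ is folded. For $p=2$ we are in (3b).

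Let $p\ge4$. The orbit residue of order $p-1$ gives $r_+^p\gamma_++r_-^p\gamma_-+\gamma=0$. The residue theorem for $(xy)^2$ gives the same relation with $p$ replaced by $2$. Subtracting,
\begin{equation}\label{eq:gam}
(r_+^p-r_+^2)\gamma_++(r_-^p-r_-^2)\gamma_-=0 .
\end{equation}
By Lemma~\ref{lem:xy}, $d_{-1,0}=3d_{1,0}d_{-1,1}$. This fails for $\cM_\lambda$, so by Lemma~\ref{lem:west} the marked side connected to $\sE$ is not $\sW$. It is not $\sN$ or $\sS$ either. Hence $\sE$ is marked, and $d_{1,0}=d_{-1,0}=0$. The model is thus the mirror image of some $\cN_\lambda$, with
\[
\lambda+\frac1\lambda=\frac{1+k}k+\frac k{1+k}=2+\frac1{k(1+k)} .
\]
Now $\gamma_\pm=(\frac32-r_\pm)s$, and \eqref{eq:gam} becomes
\begin{equation}\label{eq:k}
\big((1+k)^p-(1+k)^2\big)\big(k-\tfrac12\big)=(k^p-k^2)\big(k+\tfrac32\big).
\end{equation}
For $p=4$ this reduces to $k(1+k)=\frac12$, and by \eqref{eq:auto} there is no other condition. This is (8).

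It remains to exclude $p\ge6$. First, \eqref{eq:k} forces $k<\frac12$. For $\frac12\le k\le1$ it fails by a comparison of signs. For $k>1$ we have
\[
\frac{(1+k)^p-(1+k)^2}{k^p-k^2}>\Big(1+\frac1k\Big)^p>1+\frac4k>\frac{k+3/2}{k-1/2}.
\]
So $C=1+2k$ lies in $(1,2)$. In the variable $\zeta=\tanh(w/2)$, the leading terms of $xy$ at $\sN_\pm$ and at $M$ are
\[
\frac{r_\pm(1+\zeta)^2}{2\zeta(1\pm C\zeta)}\qquad\text{and}\qquad-\frac{1-\zeta}{2\zeta}.
\]
Since $\zeta$ is odd in $w$, Lemma~\ref{lem:leading} shows that the coefficients $\Psi_1$ and $\Psi_3$ of $\zeta$ and $\zeta^3$ in
\[
\Psi=(1-\zeta)^p+\sum_\pm r_\pm^p\,(1+\zeta)^{2p}(1\pm C\zeta)^{-p}
\]
vanish. Expanding, one finds
\[
6\Psi_3-(p-1)(p-2)\Psi_1=p\sum_\pm r_\pm^p\,(1\mp C)\,R(\pm C),
\]
where $R(C)=(p+1)(p+2)C^2-(p+1)(5p-2)C+6p(p-1)$. Therefore
\[
\Big(\frac{C+1}{C-1}\Big)^{p-1}R(C)=R(-C).
\]
With $\eta=2-C\in(0,1)$ we have $R(C)=12+(p+1)(p-10)\eta+(p+1)(p+2)\eta^2$. This is greater than $8$ for every even $p\ge6$. So the left side exceeds $8\cdot3^{p-1}$. The right side is less than $R(-2)=20p^2+12p+4$. This is impossible for $p\ge6$.

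\smallskip\noindent\emph{Case B.} Scaling the two common roots to $-1$ gives $S=\cL_{\alpha,\alpha'}$, with $f_\sN=(x+1)(x+\alpha)$ and $f_\sE=(y+1)(y+\alpha')$. If both sides are tangent we are in (4b). Otherwise $\alpha,\alpha'\ne1$ and no side is marked. The signs $\varepsilon$ alternate along the path
\[
(\infty,-\alpha'),\ (\infty,-1),\ (0,-1),\ (0,0),\ (-1,0),\ (-1,\infty),\ (-\alpha,\infty).
\]
Put $r=1/(1-\alpha)$ and $r'=1/(1-\alpha')$. The residues of $xy$ at $(-1,\infty)$, $(-\alpha,\infty)$, $(\infty,-1)$, $(\infty,-\alpha')$ are $r$, $1-r$, $-r'$, $-(1-r')$. The orbit residue of order $p$ vanishes if and only if
\begin{align*}
r^p-(1-r)^p&=(1-r')^p-r'^p&&(p\text{ even}),\\
r^p+(1-r)^p&=(1-r')^p+r'^p&&(p\text{ odd}).
\end{align*}
By monotonicity, this means that $r'=1-r$, or that $p$ is odd and $r'=r$. The first equality is equivalent to $\alpha\alpha'=1$. For $p=2$ there is no other condition, and we obtain (3c). Let $p\ge3$.

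If $p$ is odd and $\alpha=\alpha'$, the model is symmetric, and $(a,\infty)$ and $(\infty,a)$ have the same sign. The orbit residue of order $p-1$ is $\pm2p(r_+^p\gamma_+-r_-^p\gamma_-)$. Lemma~\ref{lem:xy} then gives $\alpha=3\alpha(1+\alpha)$, which is false.

If $\alpha\alpha'=1$, replace $y$ by $y/\alpha$ and multiply by $\alpha$. The inventory becomes
\[
xy+(1+\alpha)(x+y)+\alpha\Big(\frac xy+\frac yx\Big)+\frac{\alpha^2}x+\frac\alpha y .
\]
Now $f_\sE=f_\sN$, and $(a,\infty)$ and $(\infty,a)$ have opposite signs. By Lemma~\ref{lem:xy} and its mirror image, the orbit residue of order $p-1$ is a signed sum of the two numbers $p(\alpha^2-\alpha)\,r_\pm^p(r_\pm-1)/a_\pm$. The ratio of their absolute values is $|r_+/r_-|^{p-2}\ne1$, so the sum is not zero.

This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Consequences and examples}\label{sec:examples}

Theorems~\ref{thm:EP} and~\ref{thm:main} and Remark~\ref{rmk:orbitsum} give the following.

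\begin{cor}\label{cor:nature}
For a nonsingular weighted model and any starting point, the nature of $Q$ in $x$ and in $y$ is given by the table below. Here ``listed'' means that the pair, or its mirror image, appears in Theorem~\ref{thm:main}.
\[
\begin{array}{l|l|l}
&\text{listed}&\text{not listed}\\\hline
G\text{ finite}&\text{algebraic}&D\text{-finite, not algebraic}\\
G\text{ infinite}&D\text{-algebraic, not $D$-finite}&\text{not $D$-algebraic}
\end{array}
\]
\end{cor}

The weights for which $G$ is finite are given explicitly in \cite{KY,EPHR,DR}. The two models in (4b) are among the models with a group of order ten found in \cite{KY}.

\subsection{Walks from the origin}
Let $\rho_x$ be the resultant of the forms $f_\sN,f_\sS$, and let $\rho_y$ be that of $f_\sE,f_\sW$.

\begin{cor}\label{cor:origin}
A nonsingular model is decoupled at the origin if and only if it, or its mirror image, satisfies one of the following:
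\begin{enumerate}
\item[(i)] $d_{1,1}\ne0$ and $d_{1,-1}=\rho_x=0$;
\item[(ii)] $d_{1,1}\ne0$ and $d_{-1,-1}=\rho_x=\rho_y=0$;
\item[(iii)] $d_{1,0}d_{0,1}\ne0$ and $d_{1,1}=d_{-1,0}^2-4d_{-1,1}d_{-1,-1}=\rho_y=0$;
\item[(iv)] $d_{1,0}d_{0,1}\ne0$ and $d_{1,1}=d_{-1,0}=d_{-1,-1}=\rho_x=0$.
\end{enumerate}
\end{cor}

\begin{proof}
For $d_{1,1}\ne0$ this is \eqref{eq:paths}. In (1a), the sides $\sE$ and $\sN$ are joined and not marked. So, up to mirror image, the condition is that $\sW$ be marked and connected to them. If $\sW$ is joined to $\sE$ or to $\sN$, then $\rho_y=0$, which gives (iii). Otherwise $\sW$ is joined to $\sS$, and $\sS$ to $\sE$ or $\sN$, which gives (iv).
\end{proof}

In (i), the equation $\rho_x=0$ reads $d_{1,1}d_{-1,-1}^2-d_{0,1}d_{0,-1}d_{-1,-1}+d_{-1,1}d_{0,-1}^2=0$. It specializes to the conditions computed in \cite{HS} for the models called $w_{IIC.2}$ and $IB.6$ there.

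\subsection{The sporadic models}
The group of $\cN_\lambda$ is infinite when $\lambda\ne1$. Its involutions are $y\mapsto(\lambda+x^{-2})/y$ and $x\mapsto1/(x(y+\lambda))$. Let $x\to\infty$ with $y$ generic, and apply $\iota_2,\iota_1,\iota_2,\iota_1,\iota_2$ in turn. The result is asymptotic to $\big(x(y+\lambda)/(1+\lambda y),\,1/y\big)$. Applying $\iota_1$ once more, we see that $(\iota_1\iota_2)^3$ acts on the line $x=\infty$ by $y\mapsto\lambda y$.

So the series in (7) and (8) are $D$-algebraic but not $D$-finite. They cannot be found by a search over rational weights. Indeed, if $S\simeq\cN_\lambda$ has rational weights, then $f_\sE$ has rational roots and $\lambda$ is rational.

\subsection{Singular models}\label{sec:singular}
Five of the $56$ unweighted models with infinite group are singular. Their steps are $\nwarrow$, $\searrow$ and a nonempty subset of $\{\uparrow,\nearrow,\rightarrow\}$.

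\begin{prop}\label{prop:singular}
For these step sets and any positive weights, no $x^py^q$ with $p,q\ge1$ is decoupled.
\end{prop}

\begin{proof}
The curve is smooth away from its node $(0,0)$. The ``only if'' part of Proposition~\ref{prop:ores} and the results of Appendix~\ref{app} remain valid for the orbits of $\sE$ and $\sN$.

Start from a point $(\infty,b)$ with $b\in\C^*$, and apply $\iota_2,\iota_1,\iota_2,\dots$ in turn. Let $u_0=b$, and let $u_1,u_2,\ldots\in\C(s)$ be the successive new coordinates. Then $u_1=d_{-1,1}b/(s-d_{0,1}b)$ has degree $1$. Both right-hand sides in \eqref{eq:inv} have degree $2$, so $\deg u_{n+1}\ge2\deg u_n-\deg u_{n-1}$. The degrees therefore increase strictly, and this branch of the orbit contains no base point and no fixed point. The same holds from a point $(a,\infty)$. So Theorem~\ref{thm:orbits} holds for the graph with the two vertices $\sE$ and $\sN$.

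If $d_{1,1}=0$, the first paragraph of Section~\ref{sec:zero} requires $\sE$ to be folded and $d_{1,0}d_{0,1}\ne0$. But then neither side is marked. If $d_{1,1}\ne0$, Lemma~\ref{lem:alone} applies to both sides, and only alternative (a) is possible. This gives $p=q=1$ and $b_+=b_-$ with $b_\pm$ nonreal, which is absurd.
\end{proof}

\subsection{Unweighted models}
Decouplings of unweighted models at other starting points were found in \cite[Section~7]{BBMR}. What is new in the next statement is the completeness of the list.

\begin{cor}\label{cor:unweighted}
Up to mirror image, the decoupled starting points of the $56$ unweighted models with infinite group are the following, where $a\ge0$ is arbitrary.
\[
\begin{array}{l|l}
\text{steps}&\text{starting points}\\\hline
\{\uparrow\,\nearrow\,\rightarrow\,\swarrow\,\leftarrow\}&(a,a),\ (1,0),\ (0,1),\ (1,3)\\
\{\uparrow\,\nearrow\,\downarrow\,\leftarrow\},\ \{\uparrow\,\nearrow\,\downarrow\,\swarrow\,\leftarrow\}&(a,a),\ (0,1)\\
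\{\uparrow\,\rightarrow\,\swarrow\,\leftarrow\}&(a,a)\\
\{\uparrow\,\rightarrow\,\searrow\,\downarrow\,\nwarrow\}&(0,0),\ (1,1)\\
\{\uparrow\,\rightarrow\,\swarrow\,\nwarrow\},\ \{\uparrow\,\rightarrow\,\searrow\,\leftarrow\}&(0,0)\\
\{\uparrow\,\rightarrow\,\swarrow\,\leftarrow\,\nwarrow\},\ \{\uparrow\,\nearrow\,\rightarrow\,\downarrow\,\leftarrow\}&(0,0)\\
\{\nearrow\,\rightarrow\,\swarrow\,\nwarrow\},\ \{\nearrow\,\rightarrow\,\swarrow\,\leftarrow\,\nwarrow\},\ \{\nearrow\,\rightarrow\,\downarrow\,\nwarrow\}&(1,0)
\end{array}
\]
\end{cor}

\begin{proof}
By Proposition~\ref{prop:singular} we may assume that the model is nonsingular. A quadratic with coefficients in $\{0,1\}$ cannot have both roots real and nonzero. This excludes (3c), (4b), (7) and (8). Item (5) is Gessel's model, whose group is finite. Item (6) gives the entry $(1,3)$.

Item (1) gives the nine known models, which fill the first six rows. Each of (3a), (3b) and (4a) implies the conditions in (1), and checking the nine models gives the diagonal entries.

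In (2) we must have $f_\sE=y^2+y$, and $f_\sN\ne x^2+x+1$ by Remark~\ref{rmk:nonreal}. If $f_\sN=x^2+1$, then $f_\sS=1$ or $f_\sW=y^2$, which gives the last row. If $f_\sN=x^2$, we get Gessel's model and the mirror images of the second row. If $f_\sN=x^2+x$, then $(f_\sS,f_\sW)$ is $(1,y+1)$ or $(x+1,1)$. These are the model of the first row and its mirror image.
\end{proof}

\appendix
\section{Expansions at the poles}\label{app}

Let $M$ be a pole of $x$ or $y$. The vector $-(\operatorname{ord}_Mx,\operatorname{ord}_My)$ is an outer normal to an edge of the Newton polygon of $S$. This edge lies on a line $n_1i+n_2j=1$ with $n_1,n_2\in\Z$. Choose a monomial $v$ whose exponent lies on this line, and put $u=x^{-n_2}y^{n_1}$. Then $(v,u)$ is a system of monomial coordinates of determinant $1$, and
\[
S=vF(u)+F_0(u)+\sum_{k\ge1}v^{-k}F_{-k}(u),\qquad x^py^q=v^mu^\ell,\qquad m=n_1p+n_2q .
\]
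At $M$ we have $v=\infty$ and $u=b$, where $b$ is a nonzero root of $F$. Each nonzero root gives exactly one point of $\Et$. We call $m$ the \emph{level} of $M$, and
\[
\varphi_M(w)=(be^{-w})^\ell\,F(be^{-w})^{-m}
\]
the \emph{leading term} of $x^py^q$ at $M$. For the east edge one takes $(v,u)=(x,y)$, and for the north edge $(v,u)=(y,1/x)$. Passing to the mirror image changes $z$ into $-z$. Put $\theta=u\,d/du$ and $\beta_k=(\theta^kF)(b)$.

\begin{lem}\label{lem:expansion}
If $b$ is a simple root of $F$, then at $M$
\begin{equation}\label{eq:first}
x^py^q=\frac{b^\ell}{(-\beta_1z)^m}\Big(1+\Big[\big(s-F_0(b)\big)\Big(\frac{m\beta_2}{2\beta_1}-\ell\Big)+\frac m2\,\theta F_0(b)\Big]z+\cdots\Big).
\end{equation}
Whether $b$ is simple or double, $(x^py^q)_{M,j}$ is a rational function of $s$. As $s\to\infty$,
\begin{equation}\label{eq:top}
(x^py^q)_{M,j}=s^{m-j}\big([w^{-j}]\varphi_M+O(1/s)\big).
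\end{equation}
In particular, at a tangent side $\sN$ we have $(x^py^q)_{M,2q-1}=s^{1-q}(c+O(1/s))$ with $c\ne0$.
\end{lem}

\begin{proof}
We have $\partial v=uvS_u$ and $\partial u=-uvS_v$. Put $\xi=1/v$. Using $S=s$, we obtain
\[
\partial\xi=-\theta F(u)-\xi\,\theta F_0(u)+O(\xi^2),\qquad \partial u=-u\big(s-F_0(u)+O(\xi)\big).
\]
The error terms are polynomials in $\xi$ and $u^{\pm1}$ that do not involve $s$. Solving from $(\xi,u)=(0,b)$, with $\sigma=s-F_0(b)$, gives
\[
u=b(1-\sigma z+\cdots),\qquad \xi=-\beta_1z+\tfrac12\big(\sigma\beta_2+\beta_1\theta F_0(b)\big)z^2+\cdots .
\]
This proves \eqref{eq:first}.

In the variables $w=sz$ and $\Xi=s\xi$, the system becomes $d\Xi/dw=-\theta F(u)+O(1/s)$ and $du/dw=-u+O(1/s)$, with right-hand sides polynomial in $1/s$. So the Taylor coefficients of $u$ and $\Xi$ in $w$ are polynomials in $1/s$. Their values at $s=\infty$ are the coefficients of $be^{-w}$ and $F(be^{-w})$. The order of $\Xi$ at $w=0$ is the multiplicity of $b$, both for generic $s$ and at $s=\infty$. Since $x^py^q=s^m\Xi^{-m}u^\ell$, we obtain \eqref{eq:top}.

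At a tangent side $\sN$, the leading term is a nonzero multiple of $e^{pw}\sinh^{-2q}(w/2)$. Its coefficient of $w^{1-2q}$ is nonzero.
\end{proof}

\begin{lem}\label{lem:leading}
Suppose that $x^py^q$ is decoupled, and let $O$ be an orbit. Let $M$ run over the poles of largest level in $O$. Then the polar part of $\sum_M\varphi_M$ is even. If $O$ is not folded, the polar part of $\sum_M\varepsilon(M)\varphi_M$ is odd.
\end{lem}

\begin{proof}
Let $m$ be the largest level. By \eqref{eq:top}, this is the vanishing of the coefficient of $s^{m-j}$ in $\ores_{O,j}(x^py^q)$ for all $j$.
\end{proof}

\begin{lem}\label{lem:short}
Suppose that $x^py^q$ is decoupled and that a pole $M$, of level $m>0$, is the only pole of largest level in its orbit. Suppose also that $M$ corresponds to an edge $[\mu_1,\mu_2]$ of lattice length one. Then the orbit is folded and $(p,q)$ is a multiple of $\mu_1+\mu_2$.
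\end{lem}

\begin{proof}
Write $(p,q)=k_1\mu_1+k_2\mu_2$, so that $m=k_1+k_2$. The leading term is a nonzero multiple of $e^{\pm(k_1-k_2)w/2}\sinh^{-m}(w/2)$. Its polar part is nonzero, and it is even only if $m$ is even and $k_1=k_2$. Now apply Lemma~\ref{lem:leading}.
\end{proof}

\begin{lem}\label{lem:xy}
Suppose that $d_{1,1}=1$ and that $f_\sN$ has distinct nonzero roots $a_\pm$. At $(a_\pm,\infty)$ we have $xy=r_\pm z^{-1}(1+\gamma_\pm z+\cdots)$, where
\[
r_\pm=\frac{a_\pm}{a_\pm-a_\mp},\qquad
\gamma_\pm=\Big(\frac32-r_\pm\Big)s+d_{1,0}\,a_\pm(r_\pm-2)+d_{-1,0}\,\frac{r_\pm-1}{a_\pm}.
\]
The polynomials $\gamma_+,\gamma_-\in\C[s]$ are linearly dependent over $\C$ if and only if $d_{-1,0}=3d_{1,0}d_{-1,1}$.
\end{lem}

\begin{proof}
Apply \eqref{eq:first} with $v=y$, $u=1/x$, $m=1$ and $\ell=-1$. Here $\beta_1=a_\mp-a_\pm$ and $\beta_2=a_++a_-$. Using $r_++r_-=1$ and $a_+a_-=d_{-1,1}$, the determinant of $\gamma_+,\gamma_-$ in the basis $(s,1)$ equals $\frac12(a_+-a_-)(3d_{1,0}-d_{-1,0}/d_{-1,1})$.
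\end{proof}

\end{document}
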